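\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\title{Quadratic rational functions with a rational critical $3$-cycle,\\ without the Birch and Swinnerton-Dyer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Vishkautsan showed that a quadratic rational function over $\Q$ with a rational critical point of period $3$ has one of six graphs of rational preperiodic points. He assumed that there are no rational cycles of length at least $5$, and that a certain curve of genus $6$ has only its known rational points. Stoll deduced the second assumption from conjectures including BSD. We prove it unconditionally, by finding all the squares in an elliptic divisibility sequence with the help of an analogue of Gauss's lemma. We also prove the first assumption for an explicit set of parameters of density $35/36$, and for all parameters that are integers or reciprocals of integers. For these functions the classification, and the bound of eleven rational preperiodic points, hold with no hypothesis.
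\end{abstract}

\section{Introduction}

This article concerns the rational preperiodic points of quadratic rational functions over $\Q$ that have a rational critical point of period $3$. Vishkautsan \cite{V} classified them under two conjectures. Our aim is to remove one of these conjectures altogether, and to remove the other for most functions in the family.

Let $\phi:\PP^1\to\PP^1$ be a rational function over $\Q$ of degree at least $2$. A point is \emph{preperiodic} if its forward orbit under $\phi$ is finite. The rational preperiodic points, with the arrows $z\to\phi(z)$, form a finite directed graph, the \emph{preperiodicity graph} of $\phi$. We say that $\phi$ \emph{realizes} this graph and \emph{admits} each of its subgraphs. A \emph{critical $n$-cycle} is a cycle of length $n$ that contains a critical point.

The uniform boundedness conjecture of Morton and Silverman \cite{MS} predicts that only finitely many graphs are realized in each degree. Zhang \cite{Z} recently proved this for the polynomials $z^d+c$ over $\Q$ with $d\ge3$, but it remains open for quadratic polynomials. For these, Poonen \cite{P} found all twelve graphs, assuming that no rational cycle has length greater than $3$. Canci and Vishkautsan \cite{CV} obtained a similar result for quadratic rational functions with a rational critical $2$-cycle. In both cases the only hypothesis is a bound on the periods. For critical $3$-cycles the corresponding hypothesis is the following.

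\begin{conjecture}[\cite{V}]\label{conj:period}
A quadratic rational function over $\Q$ with a rational critical $3$-cycle has no rational cycle of length at least $5$.
\end{conjecture}

The classification in \cite{V} requires a second hypothesis. It concerns the affine curve $C$ of genus $6$ given by
\begin{align}\label{eq:C}
\begin{split}
u^5v^2 + 2u^4v^3 - u^4v^2 &- u^4v + u^3v^4 - 4u^3v^2 + u^3 \\
&+ u^2v^4 - 4u^2v^3 + 3u^2v - 2uv^3 + 4uv^2 - u + v^2 - v = 0.
\end{split}
\end{align}

\begin{thm}[Vishkautsan]
Assume Conjecture \ref{conj:period}, and assume that every rational point of $C$ has $u\in\{0,\pm1\}$. Then the graphs realized by quadratic rational functions over $\Q$ with a rational critical $3$-cycle are the six graphs of Table \ref{table:graphs}.
\end{thm}

In an appendix to \cite{V}, Stoll determined $C(\Q)$ by the Chabauty--Coleman method, provided that the Jacobian has rank $2$. To obtain this rank he assumed the analytic continuation and functional equation of the $L$-series, together with the BSD conjecture. Dunaisky and Krumm \cite{DK} later showed that the rationality of the critical $3$-cycle is automatic, but their version of the classification keeps both hypotheses. We remove the second one.

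\begin{theorem}\label{thm:main}
Let $\phi$ be a quadratic rational function over $\Q$ with a rational critical $3$-cycle. The rational preperiodic points of $\phi$ of eventual period at most $4$ form one of the six graphs of Table \ref{table:graphs}. In particular, Conjecture \ref{conj:period} alone implies that exactly six graphs are realized, and that $\phi$ has at most eleven rational preperiodic points.
\end{theorem}

\begin{theorem}\label{thm:curve}
The rational points of the affine curve $C$ are the six points with $u\in\{0,\pm1\}$ and $v\in\{0,1\}$.
\end{theorem}

We neither use nor determine the rank of the Jacobian. As Stoll observed, $C$ is a double cover of the elliptic curve
\[E: y^2+xy+y=x^3-x^2.\]
This is the curve 53a1 of Cremona's tables \cite{Cr}, and $E(\Q)$ is infinite cyclic with generator $P=(0,0)$. Write the denominator of $x(nP)$ as $B_n^2$ with $B_n>0$. The cover can be arranged to ramify over the origin, and we show that $nP$ can lift to a rational point only if $B_n$ is a square. Theorem \ref{thm:curve} then follows from the next result.

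\begin{theorem}\label{thm:squares}
For $n\ge1$, the integer $B_n$ is a square if and only if $n\in\{1,2,3,5,7,14\}$.
\end{theorem}

Finiteness results for powers of a fixed exponent in such sequences were obtained by Everest, Reynolds and Stevens \cite{ERS} from Faltings' theorem, and are ineffective. The idea of excluding squares by Jacobi symbols comes from the work of Cohn \cite{Co}, Terjanian \cite{T} and Rotkiewicz \cite{R} on linear recurrences. The difficulty here is that the signs of the terms, which enter the reciprocity law, follow an irrational rotation, as Silverman and Stephens \cite{SS} showed. We deal with this by an exact formula for the Jacobi symbol of two terms (Proposition \ref{prop:gauss}). Given $E(\Q)$, the proofs of Theorems \ref{thm:curve} and \ref{thm:squares} can be checked by hand.

We have not been able to prove Conjecture \ref{conj:period} in full, but we can restrict its possible counterexamples. Every function in the family is conjugate over $\Q$ to
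\[\phi_t(z)=\frac{(z-1)(z-t)}{z^2}\]
for some $t\in\Q^*$. The critical cycle is $0\to\infty\to1\to0$.

\begin{theorem}\label{thm:support}
Let $t=T/U$ in lowest terms with $U>0$, and suppose that $\phi_t$ has a rational cycle of length $n\ge5$. Then the following hold.
\begin{enumerate}[(a)]
\item $TU$ is divisible by $210$.
\item $U>1$ and $|T|>1$.
\item If $3\nmid n$, then $U$ is not squarefree. If $\gcd(n,6)=1$, then $U$ is a square.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $210\nmid TU$, or if $t$ or $1/t$ is an integer, then $\phi_t$ realizes one of the graphs of Table \ref{table:graphs} and has at most eleven rational preperiodic points. Infinitely many conjugacy classes have exactly eleven.
\end{corollary}

When the rationals are ordered by height, those with $210\mid TU$ have density $\prod_{p\le7}\frac{2}{p+1}=\frac1{36}$.

\begin{table}[ht]
\centering
\caption{The six graphs, with the names used in \cite{V} and a function $\phi_t$ realizing each}\label{table:graphs}
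\smallskip
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|l|c|}\hline
ID & $t$ & Arrows other than $0\to\infty\to1\to0$ & Points\\ \hline\hline
R3P0 & $1$ & $\frac12\to1$ & 4\\ \hline
R3P1 & $-\frac12$ & $-\frac12\to0,\quad -1\to1$ & 5\\ \hline
R3P2 & $-6$ & $-6\to0,\quad \frac65\to1,\quad 3\to2\to2$ & 7\\ \hline
R3P3 & $\frac25$ & $\{2,\frac13\}\to\frac25\to0,\quad \frac27\to1$ & 7\\ \hline
R3P4 & $\frac23$ & $\frac23\to0,\quad \frac25\to1,\quad -2\to2\rightleftarrows\frac13\leftarrow\frac12$ & 9\\ \hline
R3P5 & $\frac65$ & $\frac65\to0,\quad \frac6{11}\to1,\quad \{6,\frac35\}\to\frac23\to\frac25\rightleftarrows3\leftarrow-\frac32$ & 11\\ \hline
\end{tabular}
\end{table}

Section \ref{sec:suff} deduces Theorem \ref{thm:main} from Theorem \ref{thm:curve}. Section \ref{sec:curve} proves Theorems \ref{thm:squares} and \ref{thm:curve}. Section \ref{sec:support} proves Theorem \ref{thm:support} and Corollary \ref{cor}.

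\section{Preliminaries}

Throughout, $\nu_p$ denotes the $p$-adic valuation.

\subsection{The family $\phi_t$}

The normal form $\phi_t$ is that of \cite[\S4.1.2]{V}, where the parameter is $a=-1-1/t$. We will use the identities
\begin{gather}
\phi_t(z)-1=\frac{t}{z^2}-\frac{1+t}{z},\qquad \phi_t'(z)=\frac{(1+t)z-2t}{z^3},\label{eq:basic}\\
\phi_t(z)-\phi_t(w)=\Big(\frac1z-\frac1w\Big)\Big(\frac tz+\frac tw-1-t\Big).\label{eq:diff}
\end{gather}
For real $t\ne0$, the points of period $2$ are the two roots of
\begin{equation}\label{eq:q}
q(z)=z^2-(2t+1)z+t,
\end{equation}
and $\phi_t$ sends a root $d$ to the other root $t/d$.

By the classification of Lukas, Manes and Yap \cite{LMY} (see \cite[\S2.3 and \S4.1]{V}), the functions $\phi_{\pm1}$ realize R3P0, and for rational $t\neq0,\pm1$ the second critical point $2t/(1+t)$ is not preperiodic. In the latter case every rational preperiodic point other than $\infty$ has either no rational preimage or exactly two. The non-periodic preimages of $0$ and $1$ are then $t$ and $t/(1+t)$.

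\subsection{The known inadmissible graphs}

The following statements are proved unconditionally in \cite[\S4.2--4.3]{V}. We give the names of the excluded graphs in brackets.

\begin{prop}[Vishkautsan]\label{prop:V}
Let $t\in\Q\setminus\{0,\pm1\}$.
\begin{enumerate}[(a)]
\item The critical cycle is the only rational cycle of $\phi_t$ of length $3$ or $4$.
\item The point $t/(1+t)$ has no rational preimage, and $t$ has no rational preimage under $\phi_t^2$ \textup{[N3E2, N3M1]}.
\item There is at most one rational fixed point, and its non-periodic preimage has no rational preimage \textup{[N3E1, N3H1]}.
\item At most one of the following exists: a rational fixed point, a rational preimage of $t$, a rational $2$-cycle \textup{[N3E3, N3M2, N3M3]}.
\item At most one of the two non-periodic preimages of the points of a rational $2$-cycle has a rational preimage \textup{[N3H3]}.
\end{enumerate}
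\end{prop}

\subsection{An elliptic divisibility sequence}

Let $\psi_n$ be the division polynomials of $E$, and put $W_n=\psi_n(P)\in\Z$. Then $W_{-n}=-W_n$, and the standard identities \cite[Exercise 3.7]{AEC} read
\begin{gather}
W_{m+r}W_{m-r}=W_{m+1}W_{m-1}W_r^2-W_{r+1}W_{r-1}W_m^2,\label{eq:eds}\\
x(nP)=-W_{n-1}W_{n+1}/W_n^2.\label{eq:x}
\end{gather}
The first four terms are $1,1,-1,-2$, so the case $r=2$ of \eqref{eq:eds} is
\begin{equation}\label{eq:somos}
W_{m+2}W_{m-2}=W_{m+1}W_{m-1}+W_m^2.
\end{equation}
This gives the following values.
\[
\begin{array}{c|cccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
W_n&1&1&-1&-2&-1&5&9&-8&-41&-61&241&770
\end{array}
\]
\[
\begin{array}{c|ccccc}
n&13&14&15&16&17\\ \hline
W_n&-271&-93^2&-27329&2^4\cdot6673&13\cdot23\cdot2179
\end{array}
\]

\begin{lemma}\label{lem:div}
Let $p$ be a prime and let $n,r\ge1$.
\begin{enumerate}[(a)]
\item We have $|W_n|=B_n$, and $\{m: p\mid W_m\}$ is a subgroup of $\Z$. In particular, $W_m$ is odd for odd $m$, and $W_m$, $W_n$ are coprime if $\gcd(m,n)\in\{1,5\}$.
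\item If $p$ is odd and divides $W_n$, then $\nu_p(W_{2n})=\nu_p(W_n)$.
\item If $p$ is odd, $p\mid W_r$ and $p\nmid W_m$, then $\leg{W_{m+2r}}{p}=\leg{W_m}{p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:somos}, a prime dividing $W_{m+2}$ and $W_{m+1}$ divides $W_m$. Since $W_1=1$, consecutive terms are coprime, and \eqref{eq:x} is in lowest terms. Thus $p\mid W_m$ exactly when $mP$ lies in the kernel of reduction modulo $p$, which proves (a). In that kernel, $\nu_p(W_n)$ is the valuation of the formal group parameter $-x/y$ at $nP$. Doubling preserves this valuation when $p$ is odd, which proves (b).

For (c), write $rP=(A/W_r^2,A'/W_r^3)$ with $A=-W_{r+1}W_{r-1}$ and $A'\in\Z$. The equation of $E$ gives $A'^2\equiv A^3\pmod p$, so $A$ is a nonzero square modulo $p$. By \eqref{eq:eds} we have $W_{m+2r}W_m\equiv AW_{m+r}^2\pmod p$, and $p\nmid W_{m+r}$ by (a).
\end{proof}

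For $\theta\in\R\setminus\Z$ put $s(\theta)=\sgn\sin(\pi\theta)=(-1)^{\lfloor\theta\rfloor}$. The sign formula in the next lemma is a case of the theorem of Silverman and Stephens \cite{SS}. What matters for us is that the residues modulo $4$ obey a formula of the same shape.

\begin{lemma}\label{lem:sign}
\begin{enumerate}[(a)]
\item There is an irrational $\beta$ with $\frac5{13}<\beta<\frac25$ such that $\sgn W_n=s(n\beta)$ for all $n\ne0$.
\item For odd $n$ we have $W_n\equiv s(3n/8)\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The discriminant of $E$ is $-53$, so there is an analytic group isomorphism $\R/\Z\to E(\R)$. Orient it so that $\psi_2=2y+x+1$ is positive at small $\theta>0$. Then every $\psi_n$ with $n\ge1$ is positive at small $\theta>0$. The zeros of $\psi_n$ in $(0,1)$ are the points $k/n$, and they are simple. Hence $\psi_n$ has sign $s(n\theta)$.

Let $\beta\in(0,1)$ correspond to $P$. It is irrational because $P$ has infinite order. The signs of $W_2,W_3,W_5,W_8,W_{13}$ give in turn $\beta<\frac12$, $\beta>\frac13$, $\beta<\frac25$, $\beta>\frac38$ and $\beta>\frac5{13}$.

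(b) For odd $m$, Eq.~\eqref{eq:eds} with $r=4$ gives $W_{m+4}W_{m-4}\equiv-1\pmod4$. So both sides of the congruence change sign when $n$ is replaced by $n+8$. They agree for $n=\pm1,\pm3$.
\end{proof}

\section{Sufficiency of the curve of genus $6$}\label{sec:suff}

Put
\[\rho=u^2-u-1,\qquad X=v(uv+\rho).\]
Expanding, one checks that Eq.~\eqref{eq:C} is the same as
\begin{equation}\label{eq:CX}
(u+1)X^2-(u^2+u-1)X+u^3-u=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:curve}]
We may assume that $\phi=\phi_t$ with $t\ne\pm1$. If there is no rational $2$-cycle, then parts (a)--(d) of Proposition \ref{prop:V} leave only the graphs R3P1, R3P2 and R3P3. If there is one, Proposition \ref{prop:V} leaves only R3P4 and R3P5, unless there is a chain of rational points
\[z_2\to z_1\to z_0\to d\]
with $d$ of period $2$ and $z_0$ not periodic. This is the graph N3H2 of \cite{V}.

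Suppose that such a chain exists. By \eqref{eq:q} we have $d\ne0,1,\frac12$. Hence $u=d/(d-1)$ is different from $0$ and $\pm1$, and $t=u/(u^2-1)$. The preimages of $d$ are the periodic point $1/(u+1)$ and the point $z_0=-u$. Put $v=1-1/z_2$. Then $z_1=v(1-t+tv)=X/(u^2-1)$, and the equation $\phi_t(z_1)=-u$ is
\begin{equation}\label{eq:z1}
(u+1)z_1^2-(1+t)z_1+t=0.
\end{equation}
Multiplying by $(u^2-1)^2$ gives \eqref{eq:CX}. So $(u,v)\in C(\Q)$ with $u\ne0,\pm1$, contrary to Theorem \ref{thm:curve}.

All six graphs are realized, by the examples of \cite{V} reproduced in Table \ref{table:graphs}.
\end{proof}

\section{Rational points on the curve of genus $6$}\label{sec:curve}

\subsection{An analogue of Gauss's lemma}

For odd $n\ge1$ put
\[\epsilon_n=s(3n/8),\qquad \sigma_n=s(n\beta),\qquad K_n=\Big\{k\in\Z:\ \frac38<\frac kn<\beta\Big\}.\]
By Lemma \ref{lem:sign}, $\epsilon_n$ is the residue of $W_n$ modulo $4$ and $\sigma_n$ is its sign.

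\begin{prop}\label{prop:gauss}
Let $m$ and $n$ be odd integers with $n\ge1$ and $\gcd(m,n)\in\{1,5\}$. Then the Jacobi symbol of $W_m$ modulo $|W_n|$ is
\[\leg{W_m}{|W_n|}=\prod_{k\in K_n}s\Big(\frac{mk}{n}\Big).\]
\end{prop}

\begin{proof}
Denote the left side by $J(m,n)$ and the right side by $G(m,n)$. By Lemma \ref{lem:div}(a), $J(m,n)=\pm1$. The interval $[\frac38,\beta]$ contains no multiple of $\frac15$, so $\sin(\pi m\theta)$ and $\sin(\pi n\theta)$ have no common zero in it. In particular $G(m,n)$ is defined.

For $a,b\in\{\pm1\}$ put $\langle a,b\rangle=-1$ if $a=b=-1$, and $\langle a,b\rangle=1$ otherwise. We claim that both $S=J$ and $S=G$ satisfy the following rules.
\begin{enumerate}[(i)]
\item $S(m,n)=1$ if $n\in\{1,5\}$.
\item $S(m+2n,n)=S(m,n)$.
\item $S(-m,n)=\epsilon_n\sigma_nS(m,n)$.
\item $S(m,n)S(n,m)=\langle\epsilon_m,\epsilon_n\rangle\langle\sigma_m,\sigma_n\rangle$ if $m\ge1$.
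\end{enumerate}

For $J$, rule (i) holds because $|W_1|=|W_5|=1$, and (ii) follows from Lemma \ref{lem:div}(c). Rule (iii) holds because $|W_n|\equiv\epsilon_n\sigma_n\pmod4$. Rule (iv) is quadratic reciprocity for coprime odd integers of arbitrary sign.

For $G$, rule (i) holds because $K_1$ and $K_5$ are empty, and (ii) is clear. The size of $K_n$ is the number of sign changes of $s(n\theta)$ as $\theta$ goes from $\frac38$ to $\beta$. Thus $(-1)^{\#K_n}=\epsilon_n\sigma_n$, which gives (iii). For (iv), follow $\langle s(m\theta),s(n\theta)\rangle$ along the same interval. It is multiplied by $s(mk/n)$ when $\theta$ crosses a point $k/n$, and by $s(nk/m)$ when $\theta$ crosses a point $k/m$. So the product of its values at the two endpoints is $G(m,n)G(n,m)$.

We conclude by induction on $n$. If $n\notin\{1,5\}$, then $n\nmid m$, so (ii) and (iii) reduce us to the case $0<m<n$. Rule (iv) then reduces us to the pair $(n,m)$. These steps preserve the parities and the greatest common divisor.
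\end{proof}

\subsection{Squares in the sequence}

\begin{prop}\label{prop:nonsquare}
If $n\ge1$ is odd and $K_n$ is not empty, then $|W_n|$ is not a square.
\end{prop}

\begin{proof}
Write $K_n=\{a+1,\dots,a+L\}$, and let $h\ge1$ be the largest power of $2$ dividing $L$. Since $n$ is odd, there are an odd integer $m$ and an integer $c$ with $mh=1+cn$. Then $\gcd(m,n)=1$ and $\gcd(5c,h)=1$.

For $k\in K_n$ we have $0<k/n<1<5k/n<2$. Since $mk/n=(ck+k/n)/h$, it follows that
\[\Big\lfloor\frac{mk}{n}\Big\rfloor=\Big\lfloor\frac{ck}{h}\Big\rfloor,\qquad
\Big\lfloor\frac{5mk}{n}\Big\rfloor=\Big\lfloor\frac{5ck+1}{h}\Big\rfloor.\]
As $k$ runs over $K_n$, each of $ck$ and $5ck+1$ runs $L/h$ times over the residues modulo $h$. The fractional parts therefore cancel in the sum
\[\sum_{k\in K_n}\Big(\Big\lfloor\frac{5mk}{n}\Big\rfloor-\Big\lfloor\frac{mk}{n}\Big\rfloor\Big)
=\sum_{k\in K_n}\frac{4ck+1}{h}=\frac Lh\,\big(2c(2a+L+1)+1\big).\]
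This integer is odd. Proposition \ref{prop:gauss}, applied to $m$ and to $5m$, gives
\[\leg{W_mW_{5m}}{|W_n|}=-1.\]
Hence $|W_n|$ is not a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
The six listed indices give squares. Conversely, suppose that $|W_n|$ is a square.

Let $n$ first be odd. If $n=8i+13j$ with $i\ge0$ and $j\ge1$, then $\frac38<\frac{3i+5j}{n}\le\frac5{13}<\beta$, contrary to Proposition \ref{prop:nonsquare}. Taking $j=1,3,5,7$, we see that $n$ is less than $13$, $39$, $65$ or $91$ according as $n\equiv5$, $7$, $1$ or $3\pmod8$. Apart from $1,3,5,7$ this leaves twenty values.

Since $|W_n|\equiv1\pmod4$, we have $W_n=\epsilon_n|W_n|$. So $\leg{W_n}{p}=\epsilon_n$ for every prime $p\equiv3\pmod4$ that does not divide $W_n$. Now $p\mid W_r$ for
\[(p,r)=(3,7),\ (7,12),\ (31,14),\ (23,17).\]
By Lemma \ref{lem:div}(c), we may compute $\leg{W_n}{p}$ from any $n'\equiv n\pmod{2r}$ with $p\nmid W_{n'}$. In every column below we have $\leg{W_{n'}}{p}=-\epsilon_n$, which excludes all twenty values.
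\[
\begin{array}{c|cccccccccc}
n&9&11&15&17&19&23&25&27&31&33\\ \hline
\epsilon_n&-&+&-&+&-&+&-&+&-&+\\
p&3&7&3&3&7&7&3&3&7&3\\
n'&-5&11&1&3&-5&-1&-3&-1&7&5\\
W_{n'}\bmod p&1&3&1&-1&1&-1&1&-1&2&-1
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
n&35&41&43&49&51&57&59&67&75&83\\ \hline
\epsilon_n&-&-&+&+&-&-&+&-&+&-\\
p&31&23&23&31&3&3&3&3&3&23\\
n'&7&7&9&-7&-5&1&3&-3&5&15\\
W_{n'}\bmod p&9&9&5&-9&1&1&-1&1&-1&18
\end{array}
\]

Now let $n=2^km$ with $k\ge1$ and $m$ odd. By Lemma \ref{lem:div}(b), the odd part of $|W_{2^jm}|$ is a square for $0\le j\le k$. As $W_m$ is odd, the first case gives $m\in\{1,3,5,7\}$. The odd parts of $|W_{16}|$, $|W_6|$ and $|W_{10}|$ are $6673$, $5$ and $61$, which are not squares. Neither is the odd part of
\[W_{28}=W_{14}(W_{16}W_{13}^2-W_{12}W_{15}^2)=2\cdot93^2\cdot283626008441,\]
since the last factor is $2$ modulo $3$. Thus $n\in\{2,4,8,14\}$. Finally, $|W_4|=2$ and $|W_8|=8$ are not squares.
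\end{proof}

\subsection{N3H2}\label{sec:N3H2}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
For $u=0$, $-1$ and $1$, the left side of \eqref{eq:C} is $v^2-v$, $v-v^2$ and $(v^2-v)(2v^2-2v-1)$, respectively. This gives the six listed points.

Suppose that $(u,v)\in C(\Q)$ with $u\ne0,\pm1$, and put
\[x=-\frac{X}{u+1},\qquad y=\frac{2-x}{u+1}-x-2.\]
Dividing \eqref{eq:CX} by $u+1$ gives
\begin{equation}\label{eq:H}
H(x,u):=(x^2+x+1)u^2+(2x^2+x-1)u+x^2-x=0.
\end{equation}
The definition of $y$ gives the identity
\begin{equation}\label{eq:EH}
(u+1)^2(y^2+xy+y-x^3+x^2)=(2-x)H(x,u).
\end{equation}
Hence $(x,y)=nP$ for some $n\ne0$. Moreover,
\[g:=\rho^2-4u(u+1)x=(2uv+\rho)^2\]
is a square.

We claim that $|W_n|$ is a square. Suppose that $e=\nu_p(W_n)$ is odd for some prime $p$. Then $\nu_p(x)=-2e$ and $\nu_p(y)=-3e$. From $(u+1)(x+y+2)=2-x$ we get $\nu_p(u+1)=e$. So $u$ and $\rho$ are $p$-adic units, and
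\[\nu_p\big(4u(u+1)x\big)=\nu_p(4)-e.\]
If $e>\nu_p(4)$, then $\nu_p(g)$ is odd. Otherwise $p=2$ and $e=1$, and then $g\equiv3\pmod4$. In neither case is $g$ a square, which proves the claim.

By Theorem \ref{thm:squares}, $|n|\in\{1,2,3,5,7,14\}$. By \eqref{eq:x}, the corresponding values of $x$ are
\[0,\quad1,\quad2,\quad10,\quad\frac{40}{81},\quad-\frac{271\cdot27329}{93^4}.\]
We treat them using \eqref{eq:H} and the assumption $u\ne0,\pm1$. For $x=0$ there is no such $u$. For $x=1$ we get $u=-\frac23$ and $g=73/3^4$. For $x=2$ we get $u=-\frac27$ and $g=4881/7^4$. These values of $g$ are not squares.

For $|n|=5$ and $14$ we have $x\equiv10\pmod{41}$, and for $|n|=7$ we have $x\equiv10\pmod{11}$. The leading coefficient of $H(10,u)=(3u+2)(37u+45)$ is prime to $41$ and $11$, so $u$ is integral at the prime in question. Modulo $41$ we find $u\equiv13$ or $1$, and then $g\equiv17$ or $3$. Modulo $11$ we find $u\equiv3$ or $8$, and then $g\equiv7$ or $2$. All four values are quadratic non-residues, a contradiction.
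\end{proof}

\section{Support for Conjecture \ref{conj:period}}\label{sec:support}

In this section $\calO$ is a cycle of $\phi_t$ of length $n$, other than the cycle $\{0,\infty,1\}$. It therefore avoids $0$, $1$, $\infty$ and $t$. Both $t$ and $\calO$ are rational, except in Section \ref{sec:real}. We write $z^+=\phi_t(z)$ and
\[\Theta(z)=z(z-1)\,z^+(z^+-1)=\frac{(z-1)^2(z-t)\big(t-(1+t)z\big)}{z^3}.\]

\subsection{Small primes of good reduction}

If $p\nmid TU$, then $\phi_t$ has good reduction at $p$. Let the reduction of $\calO$ have length $m$ and multiplier $\lambda\in\F_p$. We use the following consequence of results of Morton--Silverman and Zieve \cite[Theorems 2.21 and 2.28]{ADS}. If $\lambda=0$, then $n=m$. If $p\ge5$ and $\lambda$ has order $r$ in $\F_p^*$, then $n\in\{m,mr\}$.

\begin{proof}[Proof of Theorem \ref{thm:support}(a)]
The reduction of the critical cycle has $m=3$ and $\lambda=0$. For $p=2$ and $p=3$ there is no other cycle in $\PP^1(\F_p)$. For $p=5$ and $p=7$, the other cycles and their multipliers are as follows.
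\[
\begin{array}{c|cccccc}
t\bmod p&1&2&3&4&5&6\\ \hline
p=5&\{4\},\,-1&\{3\},\,0&\text{none}&\{2\},\,-1&&\\
p=7&\{2\},\,2&\{6\},\,0&\{2,5\},\,0&\{3,6\},\,0&\text{none}&\{4\},\,2
\end{array}
\]
So $n\le3$ whenever one of $2,3,5,7$ does not divide $TU$.
\end{proof}

\subsection{Valuations along a cycle}

Fix a prime $p$ and write $\nu=\nu_p$.

\begin{lemma}\label{lem:T}
If $\nu(t)=k\ge0$, then $\nu(z)\le k$, $\nu(z-1)\le k$ and $\nu(\Theta(z))\le\nu(t^2)$ for all $z\in\calO$.
\end{lemma}

\begin{proof}
Let $j>k$. If $\nu(z)=j$, then $\nu(z^+)=k-2j<-j$. If $\nu(z)=-j$, then $\nu(z^+-1)\ge j$ by \eqref{eq:basic}. If $\nu(z-1)=j$, then $\nu(z^+)\ge j$. So the valuations are unbounded along the orbit of any such point, and it cannot lie in $\calO$. The bound for $\Theta$ follows because at most one of $\nu(z)$ and $\nu(z-1)$ is positive.
\end{proof}

\begin{lemma}\label{lem:U}
If $\nu(t)=-k<0$, then $\nu(z)\le k$ for all $z\in\calO$. If moreover $k$ is odd, $n>1$ and $3\nmid n$, then $n$ is even and $\nu(\Theta(z))=\nu(t^2)$ for all $z\in\calO$.
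\end{lemma}

\begin{proof}
The definition of $\phi_t$ and Eq.~\eqref{eq:basic} give the following rules.
\begin{enumerate}[(i)]
\item If $\nu(z)=0$, then $\nu(z^+)=\nu(z-1)-k$.
\item If $-k<\nu(z)<0$, then $\nu(z^+)=-k-\nu(z)$.
\item If $\nu(z)\le-k$, then $\nu(z^+-1)=-k-\nu(z)\ge0$.
\item If $\nu(z)=j>0$, then the next three points have valuations $-k-2j$, $0$ and $2j-k$.
\end{enumerate}
Applying (iv) to a point of largest valuation proves the first assertion.

Now assume the further hypotheses. If some point of $\calO$ is as in (ii), then the valuations alternate between two negative values with sum $-k$. These values are distinct because $k$ is odd, and both conclusions follow. So assume that no point is as in (ii).

Suppose that positive valuations occur, and let $j$ be the least of them. Then $2j-k$ is nonzero and greater than $-k$, so it is positive and hence at least $j$. Thus $j=k$. The valuations then repeat the pattern $k,-3k,0$, contrary to $3\nmid n$.

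By (i) and (iii), all valuations on $\calO$ are therefore $0$ or $-k$. If $\nu(z)=-k$, then $z^+$ and $z^+-1$ are units, and the next point again has valuation $-k$. Both conclusions follow in this case. Otherwise $\nu(z-1)=k$ throughout $\calO$, and \eqref{eq:diff} gives $\nu(z^+-w^+)=\nu(z-w)-k$ for distinct $z,w\in\calO$. This is impossible for a pair with $\nu(z-w)$ minimal.
\end{proof}

\subsection{Real cycles}\label{sec:real}

\begin{lemma}\label{lem:real}
Let $t\ne0$ and $\calO$ be real. If $|\Theta(z)|\le t^2$ for all $z\in\calO$, then $n\le2$.
\end{lemma}

\begin{proof}
Let $d_-<d_+$ be the roots of \eqref{eq:q}. Then $\Theta(d_\pm)=q(0)q(1)=-t^2$. We may assume that $\calO\ne\{d_-,d_+\}$. It suffices to show that $\calO$ lies in an interval on which $\phi_t$ is monotone. Let $c=2t/(1+t)$ be the second critical point.

\emph{Case $t>0$.} For $r>0$ we have
\[|\Theta(-r)|=(1+r)^2(r+t)(t+r+tr)/r^3>t^2,\]
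so $\calO$ is positive. From $q(0)>0$, $q(c/2)<0$ and $q(1)<0$ we get $0<d_-<c/2<1<d_+$. The function $|\Theta|$ is strictly decreasing on $(0,c/2)$, so $\calO\subset(d_-,\infty)$.

The map $\phi_t$ decreases on $(0,c]$, and on $[c,\infty)$ it increases and is less than $1$. Hence $\calO=\phi_t(\calO)\subset(d_-,d_+)$. A point of $[c,d_+)$ has image less than $\phi_t(d_+)=d_-$. So $\calO\subset(0,c)$, as required.

\emph{Case $t<0$.} Here $q(t)<0$ and $q(0)<0<q(1)$, so $d_-<t<0<d_+<1$. By \eqref{eq:basic}, $\phi_t$ increases on $(0,1]$. It decreases on $[d_-,0)$, since the linear function $(1+t)z-2t$ is positive at $0$ and, because $\phi_t(d_-)<1$, also at $d_-$.

On $(0,1)$ the function
\[|\Theta(z)|=\frac{(1-z)^2}{z}\Big(1+\frac{|t|}{z}\Big)\Big(1+|t|\,\frac{1-z}{z}\Big)\]
is strictly decreasing. So $\calO$ avoids $(0,d_+)$. It therefore avoids $(d_-,t)$, which is mapped into $(0,d_+)$.

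For $0<r<|t|$ the function
\[|\Theta(-r)|=\Big(1+\frac1r\Big)^2(|t|-r)\Big(\frac{|t|}{r}-1+|t|\Big)\]
is decreasing in $r$. The interval $(t,0)$ contains a fixed point $-b$, and the fixed point equation gives $|t|=b+b^3/(1+b)<b(1+b)$. Thus $\Theta(-b)>t^2$, and $\calO$ avoids $[-b,0)$. It also avoids $(t,-b)$, which is mapped into $(-b,0)$. So $\calO$ avoids $(d_-,0)$, and hence also $(d_+,1)$.

We have shown that $\calO$ avoids $(t,1)$. Outside this interval $\phi_t$ is non-negative, so $\calO\subset(1,\infty)$. By \eqref{eq:basic} this forces $t<-1$, and then $c>2$. We have
\[\phi_t(z)=M-|t|\Big(\frac1z-\frac1c\Big)^2,\qquad M=\frac{(1+|t|)^2}{4|t|}.\]
So $\calO\subset(1,M]$, and $\phi_t$ is monotone on $(1,c]$ and on $[c,\infty)$. If $M\le c$ we are done. If $M>c$, then
\[M-\phi_t(M)=\frac{|t|(M-c)^2}{M^2c^2}<\frac{|t|}{4M}(M-c)<M-c.\]
Thus $\phi_t$ maps $[c,M]$ into itself, and $\calO$ lies in $[c,M]$ or in $(1,c)$.
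\end{proof}

\subsection{Long rational cycles}

\begin{proof}[Proof of Theorem \ref{thm:support}(b) and (c)]
Let $n\ge5$. If $\gcd(n,6)=1$, then Lemma \ref{lem:U} shows that $\nu_p(U)$ is even for every $p$, so $U$ is a square.

Suppose next that $U=1$, or that $U$ is squarefree and $3\nmid n$. By Lemmas \ref{lem:T} and \ref{lem:U}, $t^2/\Theta(z)$ is a nonzero integer for every $z\in\calO$. This contradicts Lemma \ref{lem:real}.

It remains to exclude $t=1/N$ with $N\in\Z$. By part (a), $\tau=|t|$ is at most $1/210$. By Lemmas \ref{lem:T} and \ref{lem:U}, the numbers $m=N/z$ and $m^+=N/z^+$ are integers for every $z\in\calO$. They satisfy
\[m^+(N-m)(N^2-m)=N^4.\]
So $N^2-m$ divides $N^4$, and hence divides $m^2$. Since $z(z-t)=(N^2-m)/m^2$, we get $|z(z-t)|\le1$. Thus $|z|<1.01$ on $\calO$.

Call $z\in\calO$ \emph{small} if $z\le0.4$, and \emph{large} otherwise. We use the formula $z^+=(1-1/z)(1-t/z)$. It shows that the image of a large point is small. For a small point we have $|1-1/z|\ge1.5$, so $|1-t/z|<0.68$ and $|z|<4\tau$. Then $|1-1/z|>51$, so $|1-t/z|<0.02$, and finally
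\[|z-t|=|z^+|\,z^2/|z-1|<2\tau^2.\]

Let $z\ne w$ be both small or both large. In \eqref{eq:diff} the first factor is a nonzero integer multiple of $t$, and the second has absolute value at least $0.9$. So $|z^+-w^+|\ge0.9\tau>4\tau^2$, and $z^+$ and $w^+$ are not both small. Hence $\calO$ has at most one large point, and at most one small point with a small image. The only other possible point is the predecessor of the large one. So $n\le3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorems \ref{thm:main} and \ref{thm:support}.

For the second, let $(x,y)=jP$ with $j\equiv-2\pmod{12}$. Since $7\mid W_{12}$, this point is congruent to $-2P=(1,0)$ modulo $7$. Define $u$ by $u+1=(2-x)/(x+y+2)$, and put $t=u/(u^2-1)$. Then $u\equiv t\equiv4\pmod7$. By \eqref{eq:EH} we have $H(x,u)=0$, so $z_1=x/(1-u)$ satisfies \eqref{eq:z1}. Thus $\phi_t$ admits R3P5. As $7\nmid TU$, it realizes R3P5.

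Each $t$ arises from only finitely many $j$. Distinct values $t\ne\pm1$ give distinct conjugacy classes, because $0$ is then the only periodic critical point of $\phi_t$.
\end{proof}

\begin{thebibliography}{LMY14}
\bibitem[CV17]{CV} J. K. Canci and S. Vishkautsan, \emph{Quadratic maps with a periodic critical point of period 2}, Int. J. Number Theory \textbf{13} (2017), 1393--1417.
\bibitem[Coh64]{Co} J. H. E. Cohn, \emph{On square Fibonacci numbers}, J. London Math. Soc. \textbf{39} (1964), 537--540.
\bibitem[Cre97]{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.
\bibitem[DK24]{DK} T. Dunaisky and D. Krumm, \emph{Portraits of quadratic rational maps with a small critical cycle}, arXiv:2404.00731.
\bibitem[ERS07]{ERS} G. Everest, J. Reynolds and S. Stevens, \emph{On the denominators of rational points on elliptic curves}, Bull. London Math. Soc. \textbf{39} (2007), 762--770.
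\bibitem[LMY14]{LMY} D. Lukas, M. Manes and D. Yap, \emph{A census of quadratic post-critically finite rational functions defined over $\Q$}, LMS J. Comput. Math. \textbf{17} (2014), suppl. A, 314--329.
\bibitem[MS94]{MS} P. Morton and J. H. Silverman, \emph{Rational periodic points of rational functions}, Internat. Math. Res. Notices (1994), no. 2, 97--110.
\bibitem[Poo98]{P} B. Poonen, \emph{The classification of rational preperiodic points of quadratic polynomials over $\Q$: a refined conjecture}, Math. Z. \textbf{228} (1998), 11--29.
\bibitem[Rot83]{R} A. Rotkiewicz, \emph{Applications of Jacobi's symbol to Lehmer's numbers}, Acta Arith. \textbf{42} (1983), 163--187.
\bibitem[Sil07]{ADS} J. H. Silverman, \emph{The arithmetic of dynamical systems}, Graduate Texts in Mathematics 241, Springer, 2007.
\bibitem[Sil09]{AEC} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.
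\bibitem[SS06]{SS} J. H. Silverman and N. Stephens, \emph{The sign of an elliptic divisibility sequence}, J. Ramanujan Math. Soc. \textbf{21} (2006), 1--17.
\bibitem[Ter77]{T} G. Terjanian, \emph{Sur l'\'equation $x^{2p}+y^{2p}=z^{2p}$}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 973--975.
\bibitem[Vis19]{V} S. Vishkautsan, \emph{Quadratic rational functions with a rational periodic critical point of period 3}, with an appendix by M. Stoll, J. Th\'eor. Nombres Bordeaux \textbf{31} (2019), 49--79. Section numbers refer to arXiv:1711.06345.
\bibitem[Zha26]{Z} R. Zhang, \emph{Dynamical uniform boundedness for unicritical polynomials}, arXiv:2609.13431.
\end{thebibliography}

\end{document}
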